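\documentclass[a4paper]{article}
\usepackage{amsfonts,amssymb,amsmath,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newcommand{\Y}{\mathbb Y}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Pl}{\mathrm{Pl}}

\begin{document}

\title{The Young graph above an infinite diagram, central measures and the infinite affine Hecke algebra}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Thoma classified the finite factor representations of the infinite symmetric group in 1964. Vershik and Kerov identified them with the extreme central measures on infinite Young tableaux and extended the classification to the infinite Hecke algebra. We solve the corresponding problem for the infinite \emph{affine} Hecke algebra. Here the tableaux are skew, and their inner boundary is an arbitrary doubly infinite lattice path. For every such path we find all central measures. The extreme ones are indexed by an explicit, possibly empty, face of the Thoma simplex. The Plancherel parameter can be positive exactly when a series of Blaschke type converges.

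The proof compares the contents of a random tableau with Jucys--Murphy elements. It also uses an $\ell^1$ contraction that follows from an inequality of Lam, Postnikov and Pylyavskyy.
\end{abstract}

\tableofcontents

\section{Introduction}

\subsection{Preface}

The finite factor representations of the infinite symmetric group were found by Thoma \cite{Th}. They are indexed by the points $(\alpha,\beta,\gamma)$ of an infinite-dimensional simplex. Vershik and Kerov \cite{VK2} restated this result as a description of the extreme \emph{central measures} on paths in the Young graph, and identified $\alpha_i$ and $\beta_j$ as the frequencies of rows and columns. They later showed that the same simplex indexes the traces of the infinite Hecke algebra with a positive parameter \cite{VK3}; see also \cite{N}. Parameters on the unit circle were studied by Wenzl \cite{W}.

For a positive parameter, the Hecke algebra has the same branching graph as the symmetric group. The affine Hecke algebra has a different one. In finite rank, its irreducible modules with a diagonalizable lattice part are indexed by skew diagrams \cite{Ch}, \cite{R}. As the rank grows, the inner boundary of the skew diagram becomes an arbitrary lattice path, possibly with infinitely many corners. The levels of the graph are then infinite, and even the existence of a central measure is in question. As far as we know, neither the boundary of this graph nor the finite factor representations of the algebra have been described.

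We describe both. The boundary is given in Section \ref{ss_main}, and the representations are listed in Section \ref{ss_hecke}. For infinite skew diagrams, our results also answer the existence and uniqueness questions of Brightwell and Luczak and Vershik's question on frequencies. These are recalled in Section \ref{ss_other}.

\subsection{Statement of the main result}\label{ss_main}

A \emph{diagram} is a function $\mu:\Z\to\Z$ with $\mu(c)\equiv c\pmod 2$ and $|\mu(c+1)-\mu(c)|=1$. Ordinary Young diagrams, drawn in the Russian convention, are those with $\mu(c)=|c|$ for large $|c|$. A site $x\in\Z+\frac12$ carries a \emph{particle} if $\mu(x+\frac12)<\mu(x-\frac12)$, and a \emph{hole} otherwise. Every configuration of particles comes from a diagram.

If $c$ is a local minimum of $\lambda$, then increasing $\lambda(c)$ by $2$ gives a diagram $\lambda+\square_c$. We say that a box of \emph{content} $c$ has been added. Equivalently, a particle has jumped from $c-\frac12$ to $c+\frac12$.

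Let $\Y_n(\mu)$ be the set of diagrams obtained from $\mu$ by adding $n$ boxes. These sets are the levels of a graph $\Y(\mu)$, whose edges join $\lambda$ to $\lambda+\square_c$. A probability measure on infinite paths $\mu=\lambda(0),\lambda(1),\dots$ is \emph{central} if the probability of a finite initial path depends only on its endpoint $\lambda$. We denote this probability by $\varphi(\lambda)$.

The \emph{Thoma simplex} $\Omega$ consists of the triples $\omega=(\alpha,\beta,\gamma)$ with
$$
\alpha_1\ge\alpha_2\ge\dots\ge0,\quad \beta_1\ge\beta_2\ge\dots\ge0,\quad\gamma\ge0,\quad \sum\alpha_i+\sum\beta_j+\gamma=1 .
$$
We write $\|\omega-\omega'\|$ for the $\ell^1$ distance, with the coordinate $\gamma$ included. Each $\omega$ defines a homomorphism $f\mapsto f(\omega)$ of the algebra of symmetric functions by
$$
H_\omega(t)=\sum_{k\ge0}h_k(\omega)t^k=e^{\gamma t}\prod_{i\ge1}\frac{1+\beta_it}{1-\alpha_it}.
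$$

We attach three numbers to $\mu$, each possibly infinite. Let $N(\mu)$ be the number of particles if their positions are bounded above, and $0$ otherwise. Let $M(\mu)$ be the number of holes if their positions are bounded below, and $0$ otherwise. Finally, let
$$
B(\mu)=\sum_{\text{particles }x>0}\frac1x+\sum_{\text{holes }x<0}\frac1{|x|}.
$$
Let $\Omega(\mu)$ be the set of $\omega\in\Omega$ such that
$$
\alpha_i=0\text{ for }i>N(\mu),\qquad\beta_j=0\text{ for }j>M(\mu),\qquad\gamma=0\text{ if }B(\mu)=\infty .
$$

For an integer $R>0$, the \emph{truncation} $\mu^R$ agrees with $\mu$ on $[-R,R]$, has slope $-1$ to the left of this interval and has slope $1$ to the right of it. It is a translate of an ordinary Young diagram, so the Schur function $s_{\mu^R}$ is defined.

\begin{theorem}\label{th_main}
Let $\mu$ be any diagram.
\begin{enumerate}
\item The extreme central measures on $\Y(\mu)$ are in bijection with $\Omega(\mu)$. The measure $P^\omega$ attached to $\omega$ is the only central measure satisfying
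\begin{equation}\label{eq_type}
\sum_{\lambda\in\Y_n(\mu)}\varphi(\lambda)\,s_{\lambda/\mu}=\sum_{|\kappa|=n}s_\kappa(\omega)\,s_\kappa,\qquad n=1,2,\dots
\end{equation}
\item Let $\omega\in\Omega(\mu)$, and let $\omega_R\in\Omega$ satisfy $\gamma_R>0$ and $\|\omega_R-\omega\|\to0$. Then $P^\omega$ is given by
$$
\varphi(\lambda)=\lim_{R\to\infty}\frac{s_{\lambda^R}(\omega_R)}{s_{\mu^R}(\omega_R)} .
$$
\item Every central measure equals $\int P^\omega\,\pi(d\omega)$ for a unique probability measure $\pi$ on $\Omega(\mu)$.
\end{enumerate}
\end{theorem}

Thus a central measure exists if and only if there is a rightmost particle, there is a leftmost hole, or $B(\mu)<\infty$. For example, start from the empty Young diagram and reverse the states of the sites $\pm(k+\frac12)$ for all $k$ in a set $A$. If $A$ is the set of squares, there is exactly one central measure. If $A$ is the set of primes, there is none.

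The parameter $\omega$ can be read from a typical path. Let $d_{\lambda/\mu}(c)=\frac12(\lambda(c)-\mu(c))$ be the number of added boxes of content $c$. Put
$$
\rho(u)=\frac1\pi\Bigl(u\arcsin\frac u2+\sqrt{4-u^2}\Bigr)-\frac{|u|}2\quad\text{for }|u|\le2,
$$
and $\rho(u)=0$ otherwise. This function decreases in $|u|$ and has integral $1$. Define
$$
D_n^\omega(c)=\#\{i:0<c\le\alpha_in\}+\#\{j:0<-c\le\beta_jn\}+\sqrt{\gamma n}\,\rho\Bigl(\frac c{\sqrt{\gamma n}}\Bigr),
$$
where the last term is omitted if $\gamma=0$.

\begin{proposition}\label{pr_typical}
Let the path $\lambda(n)$ have law $P^\omega$.
\begin{enumerate}
\item In probability,
\begin{equation}\label{eq_shape}
\frac1n\sum_{c\in\Z}\bigl|d_{\lambda(n)/\mu}(c)-D_n^\omega(c)\bigr|\to0 .
\end{equation}
For $i\le N(\mu)$, the position of the $i$th particle from the right, divided by $n$, tends to $\alpha_i$ in probability. For $j\le M(\mu)$, the same holds for the $j$th hole from the left, with limit $-\beta_j$.
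\item Suppose that $\gamma=0$ and that $\omega$ has $N<\infty$ nonzero parameters $\alpha_i$ and $M<\infty$ nonzero parameters $\beta_j$. Then almost surely each jump involves one of the $N$ rightmost particles or one of the $M$ leftmost holes. For all other $\omega$, almost surely $\lambda(n)(c)\to\infty$ for every $c$.
\end{enumerate}
\end{proposition}

In particular, the set of contents that occur is deterministic. We call it the \emph{range} of $P^\omega$. In the first case of part 2, it consists of the integers to the right of the $N$th particle of $\mu$ (if $N>0$) and those to the left of its $M$th hole (if $M>0$). In the second case it is $\Z$.

\subsection{Representations of the affine Hecke algebra and the origin of the graph}\label{ss_hecke}

The infinite affine Hecke algebra has generators $T_i$ and $X_i^{\pm1}$, $i\ge1$. The $T_i$ satisfy the braid relations, the $X_i$ commute, and
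$$
(T_i-q)(T_i+q^{-1})=0,\qquad T_iX_iT_i=X_{i+1},\qquad T_iX_j=X_jT_i\quad(j\ne i,i+1).
$$
We consider three $*$-algebras.
\begin{itemize}
\item[(r)] The \emph{real} case: $q>0$, $q\ne1$, and the generators are self-adjoint.
\item[(d)] The \emph{degenerate} case: $q=1$, the generators are self-adjoint, the $X_i$ are not inverted, and the middle relation is replaced by $T_iX_iT_i+T_i=X_{i+1}$.
\item[(u)] The \emph{unitary} case: $|q|=1$, $q^4\ne1$, and the generators are unitary.
\end{itemize}

The closed densely defined operators affiliated with a finite factor $(\mathcal M,\tau)$ form a $*$-algebra. A \emph{finite factor representation} is a unital $*$-homomorphism into this algebra whose image generates $\mathcal M$. We consider such representations up to isomorphism of the factors. No boundedness or moment condition is imposed on the $X_i$.

Let $\Xi$ be $\mathbb R\setminus\{0\}$, $\mathbb R$ and the unit circle in the cases (r), (d) and (u), respectively. The \emph{spectral measure} of a representation is the joint law of $X_1,X_2,\dots$ with respect to $\tau$. It is a probability measure on $\Xi^{\mathbb N}$. In case (d) we call $\Xi$ a \emph{line}. In case (r) we regard $\Xi$ as two lines $\{q^{2u}\}$ and $\{-q^{2u}\}$, each with the coordinate $u\in\mathbb R$.

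Choose a line, a real number $a$, a diagram $\mu$, and $\omega\in\Omega(\mu)$ such that the range of $P^\omega$ is an interval of $\Z$. Let $c_1,c_2,\dots$ be the contents of the successive boxes under $P^\omega$. The law of the sequence of points with coordinates $a+c_1,a+c_2,\dots$ is called a \emph{block}. We shift the range and the sites by $a$ as well. There are three kinds of blocks.
\begin{itemize}
\item A \emph{row block} is given by finitely many particles $x_1>\dots>x_N$ with integer differences and numbers $\alpha_1\ge\dots\ge\alpha_N>0$ with sum $1$. Its range is $x_N+\frac12+\Z_{\ge0}$.
\item A \emph{column block} is the mirror image, given by finitely many holes and numbers $\beta_j$.
\item A \emph{full block} is given by a configuration of particles on a coset of $\Z$ and a point of the corresponding set $\Omega(\mu)$ for which the range is a whole coset.
\end{itemize}

\begin{theorem}\label{th_hecke}
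In the cases (r) and (d), finite factor representations are in bijection with finite sets of blocks carrying positive weights $p_j$ with sum $1$, such that any two ranges on the same line are at distance greater than $1$.

The spectral measure is obtained as follows. Sample the blocks independently, and at each step independently choose the $j$th block with probability $p_j$ and take its next unused entry.
\end{theorem}

Thus each line carries either one full block, or at most one row block and at most one column block. In the unitary case the list is much shorter.

\begin{theorem}\label{th_unitary}
In case (u), all finite factor representations are one-dimensional unless $q^2=e^{\pm2\pi i/\ell}$ for an integer $\ell\ge4$. For such $q$, the remaining ones are in bijection with regular $\ell$-gons inscribed in the unit circle with $N$ marked sides, $2\le N\le\ell-2$.
\end{theorem}

{\bf Remark.} In finite rank, unitarity for the involution of case (d) was studied by Barbasch and Ciubotaru \cite{BC}. Theorem \ref{th_unitary} is an affine counterpart of results of Wenzl \cite{W} for type A and of Orellana \cite{Or} for type B.

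\subsection{Other posets and earlier work}\label{ss_other}

The boxes that can be reached from $\mu$ form a poset, and central measures are its \emph{order-invariant measures} in the sense of Brightwell and Luczak \cite{BL}. They ask which posets carry such a measure, and when it is unique. They prove existence when there is no infinite antichain, and they decide existence for downward-branching trees by the convergence of a series. Vershik \cite[Problem 1]{V1} asks whether an extreme central measure on a poset is determined by its frequencies; see also \cite{V2}. For the complement of any diagram, Theorem \ref{th_main} answers the first two questions, and Proposition \ref{pr_typical} answers the third affirmatively. We make no claim about general posets.

If $\mu$ is an ordinary Young diagram and $s_\mu(\omega)>0$, then $P^\omega$ is a conditioned Thoma measure. The corresponding asymptotics of skew tableaux with a fixed inner shape were studied by Stanley \cite{St}. The condition $B(\mu)<\infty$ is a lattice form of the integrability condition in Kerov's work on the Markov--Krein correspondence \cite{K2}.

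Our proof uses Thoma's theorem, and the ergodic method and the ring argument of Vershik and Kerov (see \cite{K3}, \cite{BO}). The use of Jucys--Murphy elements for limit shapes follows Biane \cite{Bi}. A different monotonicity in the Young graph, with respect to the dominance order, was applied to Thoma's theorem by Bufetov and Gorin \cite{BG}. The spectral analysis in Section \ref{s_hecke} is a measurable version of the arguments of Cherednik \cite{Ch}, Okounkov--Vershik \cite{OV} and Ram \cite{R}.

\subsection*{Organization of the paper}

Section \ref{s_setup} fixes the notation. Sections \ref{s_sym} and \ref{s_types} collect the tools on symmetric functions and on central measures. Theorem \ref{th_main} and Proposition \ref{pr_typical} are proved in Section \ref{s_boundary}, apart from two longer arguments, which are given in Section \ref{s_proofs}. Section \ref{s_hecke} treats the affine Hecke algebra.

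\section{Combinatorial setup}\label{s_setup}

A \emph{box} is a point $(c,h)\in\Z^2$ with $c+h$ odd, and $c$ is its content. Boxes are ordered by the rule that $(c,h)\le(c',h')$ if $h'-h\ge|c'-c|$. Rows run in the direction $(1,1)$ and columns in the direction $(-1,1)$. We identify a diagram $\lambda$ with the order ideal $\{(c,h):h<\lambda(c)\}$. Inclusion is then the pointwise order. The pointwise maximum $\lambda\vee\nu$ and minimum $\lambda\wedge\nu$ of two diagrams are diagrams.

A finite difference $\lambda/\mu$ is an ordinary skew shape. We write $|\lambda/\mu|$ for its size and $f^{\lambda/\mu}$ for the number of its standard tableaux, that is, of paths from $\mu$ to $\lambda$. A row of $\lambda/\mu$ records the jumps of one particle, and a column records those of one hole. We have
\begin{equation}\label{eq_slope}
d_{\lambda/\mu}(c)-d_{\lambda/\mu}(c+1)=\mathbf 1(\lambda\text{ has a particle at }c+\tfrac12)-\mathbf 1(\mu\text{ has a particle at }c+\tfrac12).
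\end{equation}
In particular, $d_{\lambda/\mu}$ is $1$-Lipschitz. Note also that $\Omega(\lambda)=\Omega(\mu)$.

The reflection $c\mapsto-c$ exchanges particles with holes, rows with columns, and $\alpha$ with $\beta$. Every statement about rows therefore has a counterpart for columns.

We always have $\mu\subset\mu^R$. If $\lambda/\mu$ is finite, then $\lambda^R/\mu^R=\lambda/\mu$ for large $R$. A translate of an ordinary Young diagram will be called a \emph{finite diagram}. The contents of its boxes are always measured in the translated position.

\section{Symmetric functions}\label{s_sym}

\subsection{Specializations}

We use the notation of \cite{Mac}. Let $\Pl\in\Omega$ be the point with $\gamma=1$, so that $s_{\lambda/\mu}(\Pl)=f^{\lambda/\mu}/|\lambda/\mu|!$. We also use the specializations $f(\omega)$ without the condition that the parameters sum to $1$. They are nonnegative on skew Schur functions, and strictly positive on all $s_\kappa$ when $\gamma>0$. We need three classical facts.

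\begin{proposition}\label{pr_classical}
\begin{enumerate}
\item \textup{\cite{Th}} The homomorphisms $\psi$ from symmetric functions to $\mathbb R$ with $\psi(s_{(1)})=1$ and all $\psi(s_\kappa)\ge0$ are exactly the specializations given by $\omega\in\Omega$. Different points give different homomorphisms.
\item \textup{\cite{VK2}} Choose a partition $\kappa$ of $n$ with probability $f^\kappa s_\kappa(\omega)$. Then $\kappa_i/n\to\alpha_i$ and $\kappa'_j/n\to\beta_j$ in probability.
\item \textup{\cite{LS}, \cite{VK1}} If moreover $\omega=\Pl$, then $\sup_c|n^{-1/2}d_{\kappa/\varnothing}(c)-\rho(c/\sqrt n)|\to0$ in probability.
\end{enumerate}
\end{proposition}

For a finite diagram $\kappa$ and a point $\omega\in\Omega$ with $\gamma>0$, put
$$
m_c(\kappa;\omega)=\frac{s_{\kappa+\square_c}(\omega)}{s_\kappa(\omega)}
$$
if $c$ is a local minimum of $\kappa$, and $m_c(\kappa;\omega)=0$ otherwise. By the Pieri rule, this is a probability distribution on $\Z$.

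\subsection{A contraction}

Lam, Postnikov and Pylyavskyy \cite[Theorem 5]{LPP} proved that for any two skew shapes $\Lambda/\lambda$ and $\Lambda'/\lambda'$, the difference
\begin{equation}\label{eq_lpp}
s_{(\Lambda\vee\Lambda')/(\lambda\vee\lambda')}\,s_{(\Lambda\wedge\Lambda')/(\lambda\wedge\lambda')}-s_{\Lambda/\lambda}\,s_{\Lambda'/\lambda'}
\end{equation}
is a nonnegative combination of Schur functions. (In this subsection primes do not denote transposition.) The statement applies to our diagrams whenever the two skew shapes are finite. Indeed, intersecting all diagrams with a large rectangle of boxes turns them into partitions, commutes with $\vee$ and $\wedge$, and preserves the four skew shapes.

For a finite skew shape $\Lambda/\lambda$, put
$$
r_c(\Lambda/\lambda)=\frac{s_{\Lambda/(\lambda+\square_c)}(\Pl)}{s_{\Lambda/\lambda}(\Pl)}=|\Lambda/\lambda|\,\frac{f^{\Lambda/(\lambda+\square_c)}}{f^{\Lambda/\lambda}}
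$$
if $\lambda+\square_c$ is defined and contained in $\Lambda$, and $r_c(\Lambda/\lambda)=0$ otherwise. Then $\sum_cr_c(\Lambda/\lambda)=|\Lambda/\lambda|$.

\begin{lemma}\label{le_contraction}
\begin{enumerate}
\item Let $\Lambda/\lambda$ and $\Lambda'/\lambda'$ be finite, with $\lambda\subset\lambda'$ and $\Lambda\subset\Lambda'$. If the same box $\square_c$ can be added to $\lambda$ and to $\lambda'$, then $r_c(\Lambda/\lambda)\le r_c(\Lambda'/\lambda')$.
\item For any finite $\Lambda/\lambda$ and $\Lambda'/\lambda$ we have $\sum_c|r_c(\Lambda/\lambda)-r_c(\Lambda'/\lambda)|\le|\Lambda\triangle\Lambda'|$.
\end{enumerate}
\end{lemma}

\begin{proof}
In part 1 we may assume that $\square_c\in\Lambda$. The meet of the shapes $\Lambda/(\lambda+\square_c)$ and $\Lambda'/\lambda'$ is $\Lambda/\lambda$, and their join is $\Lambda'/(\lambda'+\square_c)$. Evaluate \eqref{eq_lpp} for this pair at $\Pl$.

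By part 1, the vector $r((\Lambda\vee\Lambda')/\lambda)$ dominates both vectors in part 2. Its $\ell^1$ distances to them are therefore $|\Lambda'\setminus\Lambda|$ and $|\Lambda\setminus\Lambda'|$.
\end{proof}

{\bf Remark.} Part 1 is an inequality of the kind introduced by Fishburn \cite{F}. The passage to part 2 is the argument of Crandall and Tartar \cite{CT}.

\subsection{Plancherel transition probabilities}

\begin{lemma}\label{le_blaschke}
If $B(\mu)<\infty$, then the distributions $m(\mu^R;\Pl)$, $R\ge1$, are tight. If $B(\mu)=\infty$, then $m_c(\mu^R;\Pl)\to0$ as $R\to\infty$ for every $c$.
\end{lemma}

\begin{proof}
Let $F_R(z)=\sum_cm_c(\mu^R;\Pl)/(z-c)$. By Kerov's formula \cite{K1}, $F_R(z)$ is the product of $z-c$ over the local maxima of $\mu^R$, divided by the same product over its local minima. Equivalently,
$$
F_R(z)=\frac1z\prod_{\substack{\text{particles}\\0<x<R}}\frac{z-x+\frac12}{z-x-\frac12}\ \prod_{\substack{\text{holes}\\-R<x<0}}\frac{z-x-\frac12}{z-x+\frac12}.
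$$
At $z=iy$, the factor indexed by $x$ differs from $1$ by at most $(x^2+y^2)^{-1/2}$. If $B(\mu)<\infty$, dominated convergence shows that $iyF_R(iy)\to1$ as $y\to\infty$, uniformly in $R$. Tightness follows, because
$$
1-\operatorname{Re}\bigl(iyF_R(iy)\bigr)=\sum_c\frac{c^2}{c^2+y^2}\,m_c(\mu^R;\Pl)\ge\frac12\sum_{|c|\ge y}m_c(\mu^R;\Pl).
$$
At $z=i$, the squared modulus of the same factor is $1-2|x|/(1+(|x|+\frac12)^2)$. If $B(\mu)=\infty$, then $F_R(i)\to0$. It remains to note that $m_c(\mu^R;\Pl)\le(1+c^2)|\operatorname{Im}F_R(i)|$.
\end{proof}

\section{Central measures and their types}\label{s_types}

Central measures correspond to the functions $\varphi\ge0$ on $\Y(\mu)$ with $\varphi(\mu)=1$ that are \emph{harmonic}:
$$
\varphi(\lambda)=\sum_c\varphi(\lambda+\square_c).
$$
Here and below, terms for which $\lambda+\square_c$ is undefined are zero. Two paths are \emph{tail equivalent} if they agree from some level on.

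The next proposition is the ergodic method. It holds for every rooted graded graph with countable levels and finitely many paths to each vertex; see \cite{VK2}, \cite[Theorem 1.1]{DF} and \cite[Section 5]{BL}.

\begin{proposition}\label{pr_ergodic}
Every central measure is a unique mixture of extreme ones. A central measure is extreme if and only if it is ergodic for tail equivalence. In that case, almost surely
\begin{equation}\label{eq_ergodic}
\frac{f^{\lambda(n)/\lambda}}{f^{\lambda(n)/\mu}}\to\varphi(\lambda)\quad\text{for every vertex }\lambda .
\end{equation}
\end{proposition}

If $\varphi(\lambda)>0$, then \eqref{eq_ergodic} gives
\begin{equation}\label{eq_rates}
\frac1n\,r_c(\lambda(n)/\lambda)\to\frac{\varphi(\lambda+\square_c)}{\varphi(\lambda)}.
\end{equation}

We say that a central measure has \emph{type} $\omega\in\Omega$ if it satisfies \eqref{eq_type}. For example, if $\mu$ is finite and $\gamma>0$, then $\varphi(\lambda)=s_\lambda(\omega)/s_\mu(\omega)$ has type $\omega$, because $\langle s_{\lambda/\mu},s_\kappa\rangle=\langle s_\lambda,s_\mu s_\kappa\rangle$.

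For a partition $\kappa$, define an operator on nonnegative functions by
$$
(U_\kappa\varphi)(\lambda)=\sum_{\Lambda\in\Y_{|\kappa|}(\lambda)}\langle s_{\Lambda/\lambda},s_\kappa\rangle\,\varphi(\Lambda).
$$

\begin{proposition}\label{pr_type}
For every extreme central measure there is $\omega\in\Omega$ such that $U_\kappa\varphi=s_\kappa(\omega)\varphi$ for all $\kappa$. In particular, the measure has type $\omega$. If an arbitrary central measure has type $\omega$, then so do almost all of its extreme components.
\end{proposition}

\begin{proof}
The identity $s_{\Lambda/\lambda}(x,y)=\sum_\nu s_{\nu/\lambda}(x)s_{\Lambda/\nu}(y)$ shows that the operators $U_\kappa$ multiply as the Schur functions do. All sums involved have nonnegative terms. Hence $U_\kappa$ commutes with $U_{(1)}$, and
$$
\sum_{|\kappa|=n}f^\kappa U_\kappa\varphi=U_{(1)}^n\varphi=\varphi .
$$
So $U_\kappa\varphi$ is harmonic and dominated by $\varphi$. If $\varphi$ is extreme, then $U_\kappa\varphi=\psi(s_\kappa)\varphi$ for some constants $\psi(s_\kappa)\ge0$. These constants define a homomorphism with $\psi(s_{(1)})=1$, and Proposition \ref{pr_classical}(1) applies. Evaluation at $\mu$ gives \eqref{eq_type}.

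Now suppose that a measure has type $\omega$, and let $\pi$ be the law of the type of its extreme component. Then $f(\omega)=\int f\,d\pi$ for every symmetric function $f$. Taking $f=(h_k-h_k(\omega))^2$ for all $k$ shows that $\pi$ is concentrated at $\omega$.
\end{proof}

\section{The boundary of the graph $\Y(\mu)$}\label{s_boundary}

\subsection{Necessary conditions on $\alpha$ and $\beta$}

\begin{proposition}\label{pr_rows}
If an extreme central measure on $\Y(\mu)$ has type $\omega$, then $\alpha_i=0$ for $i>N(\mu)$ and $\beta_j=0$ for $j>M(\mu)$.
\end{proposition}

\begin{proof}
By symmetry it is enough to consider $\alpha$. If $\mu$ has $N<\infty$ particles, then all shapes $\lambda/\mu$ have at most $N$ rows. Thus $\alpha_1\cdots\alpha_{N+1}\le e_{N+1}(\omega)=0$.

It remains to show that $\alpha_1=0$ when the particles are unbounded above. The number $h_k(\omega)$ is the sum of $\varphi(\lambda)$ over the horizontal strips $\lambda/\mu$ with $k$ boxes. In such a strip, each particle stays strictly to the left of the initial position of the next one. Fix $K$. Since every particle has a next one, the particles starting in $[-K-1,K]$ contribute a bounded number of boxes. So for large $k$ some other particle moves. Hence $\lambda$ contains $\mu+\square_c$ for a local minimum $c$ of $\mu$ with $|c|>K$, and $\lambda/(\mu+\square_c)$ is again a horizontal strip. Proposition \ref{pr_type} gives
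$$
h_k(\omega)\le h_{k-1}(\omega)\sum_{|c|>K}\varphi(\mu+\square_c)\quad\text{for large }k .
$$
The last sum tends to $0$ as $K\to\infty$. Therefore $h_k(\omega)^{1/k}\to0$. Since $h_k(\omega)\ge\alpha_1^k$, we get $\alpha_1=0$.
\end{proof}

\subsection{Uniqueness}

The following statement is proved in Section \ref{ss_shape}.

\begin{proposition}\label{pr_shape}
Every extreme central measure of type $\omega$ satisfies \eqref{eq_shape}.
\end{proposition}

\begin{proposition}\label{pr_compare}
Let $\varphi$ and $\varphi'$ correspond to extreme central measures on $\Y(\mu)$ of types $\omega$ and $\omega'$. If $\varphi(\lambda)>0$ and $\varphi'(\lambda)>0$, then
$$
\sum_c\left|\frac{\varphi(\lambda+\square_c)}{\varphi(\lambda)}-\frac{\varphi'(\lambda+\square_c)}{\varphi'(\lambda)}\right|\le\|\omega-\omega'\| .
$$
\end{proposition}

\begin{proof}
Choose paths $\lambda(n)$ and $\nu(n)$ that satisfy \eqref{eq_ergodic} for the two measures, and satisfy \eqref{eq_shape} along a common subsequence. Along this subsequence,
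$$
|\lambda(n)\triangle\nu(n)|\le\sum_c|D^\omega_n(c)-D_n^{\omega'}(c)|+o(n)\le n\|\omega-\omega'\|+o(n).
$$
In the second step we compare the three terms of $D_n$ separately, and use that $t\rho(c/t)$ increases with $t$. Now apply Lemma \ref{le_contraction}(2) to $\lambda(n)/\lambda$ and $\nu(n)/\lambda$, divide by $n$, and use \eqref{eq_rates} and Fatou's lemma.
\end{proof}

\begin{corollary}\label{co_unique}
There is at most one central measure of a given type on $\Y(\mu)$, and it is extreme. For every finite diagram $\kappa$ and all $\omega,\omega'\in\Omega$ with $\gamma,\gamma'>0$,
\begin{equation}\label{eq_lip}
\sum_c|m_c(\kappa;\omega)-m_c(\kappa;\omega')|\le\|\omega-\omega'\| .
\end{equation}
\end{corollary}

\begin{proof}
Let $\varphi$ and $\varphi'$ be extreme of the same type, and suppose that $\varphi(\lambda)=\varphi'(\lambda)$. If this value is positive, they agree at all $\lambda+\square_c$ by Proposition \ref{pr_compare}. If it is zero, both vanish there. By induction $\varphi=\varphi'$. The last assertion of Proposition \ref{pr_type} now gives the first claim. For the second, apply Proposition \ref{pr_compare} on $\Y(\kappa)$ to $s_\lambda(\omega)/s_\kappa(\omega)$ and $s_\lambda(\omega')/s_\kappa(\omega')$.
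\end{proof}

\subsection{The necessary condition on $\gamma$}

\begin{proposition}\label{pr_gamma}
If $B(\mu)=\infty$, then every extreme central measure on $\Y(\mu)$ has $\gamma=0$.
\end{proposition}

\begin{proof}
Fix $K<R$. By Corollary \ref{co_unique}, the measure of type $\Pl$ on $\Y(\mu^R)$ is extreme. Choose a path $\lambda(n)$ for the given measure and a path $\nu(n)$ for this one, as in the proof of Proposition \ref{pr_compare}. All limits are taken along the common subsequence.

Put $\Lambda_n=\lambda(n)\wedge\nu(n)$. Since $\mu\subset\mu^R$, we have $\mu\subset\Lambda_n$ and
$$
|\Lambda_n/\mu|\ge\sum_c\min\bigl(d_{\lambda(n)/\mu}(c),d_{\nu(n)/\mu^R}(c)\bigr)\ge\gamma n-o(n).
$$
The last step uses that both $D_n^\omega$ and $D_n^{\Pl}$ dominate $\sqrt{\gamma n}\,\rho(c/\sqrt{\gamma n})$. On the other hand, Lemma \ref{le_contraction}(1) gives
$$
|\Lambda_n/\mu|=\sum_cr_c(\Lambda_n/\mu)\le\sum_{|c|\le K}r_c(\nu(n)/\mu^R)+\sum_{|c|>K}r_c(\lambda(n)/\mu).
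$$
The second sum equals $n-\sum_{|c|\le K}r_c(\lambda(n)/\mu)$. Dividing by $n$ and using \eqref{eq_rates}, we obtain
$$
\gamma\le\sum_{|c|\le K}m_c(\mu^R;\Pl)+\sum_{|c|>K}\varphi(\mu+\square_c).
$$
Let $R\to\infty$ and use Lemma \ref{le_blaschke}. Then let $K\to\infty$.
\end{proof}

\subsection{Proof of Theorem \ref{th_main} and Proposition \ref{pr_typical}}

For existence we must show that no mass escapes to infinity as the truncation is removed. The next statement is proved in Section \ref{ss_tight}.

\begin{proposition}\label{pr_tight}
Let $\omega\in\Omega(\lambda)$, and let $\omega_R\in\Omega$ satisfy $\gamma_R>0$ and $\|\omega_R-\omega\|\to0$. Then the distributions $m(\lambda^R;\omega_R)$ are tight.

Suppose also that $\gamma=0$ and that $\omega$ has $N<\infty$ nonzero $\alpha_i$ and $M<\infty$ nonzero $\beta_j$. Then the mass of the jumps involving the $N$ rightmost particles or the $M$ leftmost holes of $\lambda$ tends to $1$.
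\end{proposition}

\begin{proof}[Proof of Theorem \ref{th_main}]
By Propositions \ref{pr_type}, \ref{pr_rows} and \ref{pr_gamma}, each extreme measure has a type in $\Omega(\mu)$. By Corollary \ref{co_unique}, the type determines the measure.

Conversely, let $\omega$ and $\omega_R$ be as in part 2. Put $\varphi_R(\lambda)=s_{\lambda^R}(\omega_R)/s_{\mu^R}(\omega_R)$. For fixed $\lambda$ and $c$ and large $R$, we have $0<\varphi_R(\lambda)\le1$ and
$$
\varphi_R(\lambda+\square_c)=\varphi_R(\lambda)\,m_c(\lambda^R;\omega_R).
$$
Let $\varphi$ be a pointwise limit of $\varphi_R$ along a subsequence. By Proposition \ref{pr_tight}, it is harmonic.

To find its type, fix a partition $\kappa$ of $n$ and $\varepsilon>0$. Choose a finite set $F\subset\Y_n(\mu)$ with $\sum_{\lambda\in F}f^{\lambda/\mu}\varphi(\lambda)>1-\varepsilon$. For large $R$ in the subsequence, the diagrams $\lambda^R$, $\lambda\in F$, carry mass greater than $1-\varepsilon$ under the measure of type $\omega_R$ on $\Y(\mu^R)$. The coefficient of $s_\kappa$ in a skew Schur function is at most the number of standard tableaux of that shape. Hence
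$$
\Bigl|\sum_{\lambda\in F}\varphi_R(\lambda)\langle s_{\lambda/\mu},s_\kappa\rangle-s_\kappa(\omega_R)\Bigr|\le\varepsilon .
$$
Letting $R\to\infty$, and then $\varepsilon\to0$ with $F$ increasing to $\Y_n(\mu)$, we get \eqref{eq_type}. By Corollary \ref{co_unique}, $\varphi$ is extreme and does not depend on the subsequence. This proves parts 1 and 2.

The type is an injective Borel function of the extreme measure. So part 3 follows from Proposition \ref{pr_ergodic}.
\end{proof}

\begin{proof}[Proof of Proposition \ref{pr_typical}]
Relation \eqref{eq_shape} is Proposition \ref{pr_shape}. For $c$ to the right of all particles of $\mu$, the number $d_{\lambda(n)/\mu}(c)$ counts the particles of $\lambda(n)$ to the right of $c$. Thus \eqref{eq_shape} gives the asymptotic positions of the particles. Holes are treated in the same way.

The first case of part 2 follows from Proposition \ref{pr_tight} and Theorem \ref{th_main}(2). If infinitely many $\alpha_i$ are positive, then all particles tend to $+\infty$, so each $c$ is crossed infinitely often. The same holds if infinitely many $\beta_j$ are positive. If $\gamma>0$, then \eqref{eq_shape} and the Lipschitz property show that $d_{\lambda(n)/\mu}(c)\to\infty$ in probability for every $c$. The convergence is almost sure by monotonicity in $n$.
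\end{proof}

\section{Some proofs}\label{s_proofs}

\subsection{The limit shape (Proof of Proposition \ref{pr_shape})}\label{ss_shape}

Write $d_n=d_{\lambda(n)/\mu}$ and $D_n=D_n^\omega$. Since $\sum_cd_n(c)=n$ and $\sum_cD_n(c)=n+o(n)$, it is enough to prove that
\begin{equation}\label{eq_min}
\frac1n\sum_c\min(d_n(c),D_n(c))\to1\quad\text{in probability.}
\end{equation}

\emph{Step 1: the empty diagram.} Let $\kappa$ be a partition of $n$ chosen with probability $f^\kappa s_\kappa(\omega)$. It is the first member of a random pair $\kappa\supset\nu$ with law
$$
f^\kappa\,s_{\kappa/\nu}(\alpha,\beta,0)\,s_\nu(0,0,\gamma).
$$
For $|\nu|=k$ we have $\sum_{|\kappa|=n}f^\kappa s_{\kappa/\nu}=\binom nkf^\nu s_{(1)}^{n-k}$. So $|\nu|$ is binomial with parameters $n$ and $\gamma$, and given its size, $\nu$ has the Plancherel law.

By Proposition \ref{pr_classical}(3) applied to $\nu$, the contents $|c|\le2\sqrt n$ contribute at least $\gamma-o(1)$ to \eqref{eq_min}. By Proposition \ref{pr_classical}(2), the contents $|c|\ge\varepsilon n$ contribute at least
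\begin{equation}\label{eq_far}
\sum_i(\alpha_i-\varepsilon)_++\sum_j(\beta_j-\varepsilon)_+-o(1).
\end{equation}
As $\varepsilon$ is arbitrary, \eqref{eq_min} and \eqref{eq_shape} hold for $\kappa$.

For a shape $\theta$ with $n$ boxes and $L>0$, put
$$
\sigma_L(\theta)=\frac1n\sum_cd_\theta(c)\,\delta_{c/L}.
$$
By \eqref{eq_shape}, the measures $\sigma_L(\kappa)$ converge vaguely, in probability, to
\begin{equation}\label{eq_vague}
\begin{aligned}
&\sqrt\gamma\,\rho(u/\sqrt\gamma)\,du&&\text{for }L=\sqrt n,\\
&\gamma\delta_0+\Bigl(\sum_i\mathbf 1_{[0,\alpha_i]}(u)+\sum_j\mathbf 1_{[-\beta_j,0]}(u)\Bigr)du&&\text{for }L=n .
\end{aligned}
\end{equation}
The first limit is understood as zero if $\gamma=0$. Rows do not contribute to it, because $\frac1n\sum_i\min(\alpha_in,K\sqrt n)\to0$ for every $K$. The same applies to columns.

\emph{Step 2: transfer to an arbitrary diagram.} We show that $\sigma_L(\lambda(n)/\mu)$ has the same two limits.

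For $\lambda\in\Y_n(\mu)$, let $V_\lambda$ be the space with an orthonormal basis indexed by the standard tableaux of shape $\lambda/\mu$. Young's orthogonal form makes it a unitary representation of $S_n$ with Frobenius characteristic $s_{\lambda/\mu}$. Let $x_k$ be the diagonal operator recording the content of the $k$th box, and let $t_k$ be the transposition $(k,k+1)$. Then $x_{k+1}=t_kx_kt_k+t_k$; see \cite{OV}.

The Jucys--Murphy elements $J_k=\sum_{i<k}(i,k)$ satisfy the same recursion, with $J_1=0$. Therefore $y_k=x_k-J_k$ satisfies $y_1=x_1$ and $y_{k+1}=t_ky_kt_k$. In particular, \emph{each $y_k$ is unitarily conjugate to $x_1$}.

Consider the tracial state $\tau=\sum_\lambda\varphi(\lambda)\operatorname{Tr}_{V_\lambda}$ on the bounded block-diagonal operators in $\bigoplus_\lambda V_\lambda$, and put $\|A\|_2=\tau(A^*A)^{1/2}$. By \eqref{eq_type}, the restriction of $\tau$ to $S_n$ is $\sum_\kappa s_\kappa(\omega)\chi^\kappa$. Fix $z$ with $\eta=\operatorname{Im}z>0$, and put
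$$
G=\frac1n\sum_{k=1}^n(x_k/L-z)^{-1},\qquad G'=\frac1n\sum_{k=1}^n(J_k/L-z)^{-1}.
$$
Both operators are normal. Under $\tau$, the law of $G$ is that of the Stieltjes transform of $\sigma_L(\lambda(n)/\mu)$ at $z$. The law of $G'$ is that of the Stieltjes transform of $\sigma_L(\kappa)$, with $\kappa$ as in Step 1.

The difference of the $k$th resolvents is
$$
A_k=-(x_k/L-z)^{-1}\,\frac{y_k}L\,(J_k/L-z)^{-1},\qquad\|A_k\|\le\frac2\eta .
$$
Let $e$ be the spectral projection of $y_k$ for the complement of $[-K,K]$. Its trace is $\varepsilon_K=\sum_{|c|>K}\varphi(\mu+\square_c)$, which depends on neither $k$ nor $n$. Split $A_k$ according to $y_k=y_k(1-e)+y_ke$. The first part has norm at most $K/(L\eta^2)$. Hence the second has norm at most $2/\eta+K/(L\eta^2)$, and its support has trace at most $\varepsilon_K$. It follows that
$$
\|G-G'\|_2\le\frac K{L\eta^2}+\Bigl(\frac2\eta+\frac K{L\eta^2}\Bigr)\varepsilon_K^{1/2}.
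$$
So $\|G-G'\|_2\to0$ whenever $L\to\infty$.

For $L=\sqrt n$ and for $L=n$, Step 1 shows that $G'$ converges in $\|\cdot\|_2$ to a constant, namely the Stieltjes transform of \eqref{eq_vague}. Therefore $G$ does too. Use this for a countable dense set of points $z$. Every subsequence then has a further subsequence along which both measures $\sigma_L(\lambda(n)/\mu)$ almost surely converge vaguely to \eqref{eq_vague}.

\emph{Step 3: from vague convergence to \eqref{eq_min}.} We work along such a subsequence. The functions $u\mapsto n^{-1/2}d_n(u\sqrt n)$, linearly interpolated, are nonnegative and $1$-Lipschitz. Their vague convergence as densities therefore implies locally uniform convergence. So the contents $|c|\le2\sqrt n$ contribute at least $\gamma-o(1)$ to \eqref{eq_min}.

If $\alpha_1>0$, then the particles of $\mu$ are bounded above by Proposition \ref{pr_rows}. By \eqref{eq_slope}, the function $u\mapsto d_n(\lceil un\rceil)$ is then nonincreasing on $[\varepsilon/2,\infty)$ for large $n$. Vague convergence of monotone densities implies convergence at every continuity point of the limit. The same applies to negative contents if $\beta_1>0$. By Fatou's lemma, the contents $|c|\ge\varepsilon n$ contribute at least \eqref{eq_far}. Letting $\varepsilon\to0$ proves \eqref{eq_min}. \qed

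\subsection{Tightness (Proof of Proposition \ref{pr_tight})}\label{ss_tight}

\begin{lemma}\label{le_peel}
Let $\omega\in\Omega$ have $\gamma>0$, and let its other nonzero parameters be $\alpha_1>\dots>\alpha_N$ and $\beta_1>\dots>\beta_M$. For a finite diagram $\kappa$, let $\bar\kappa$ be the diagram left after deleting its first $N$ rows and first $M$ columns, kept in its original position. If $\square_c$ can be added to $\kappa$ and lies in none of these rows and columns, then
$$
m_c(\kappa;\omega)\le C(\omega)\,\gamma\,m_c(\bar\kappa;\Pl).
$$
The constant does not depend on $\kappa$. It stays bounded when $\gamma\to0$ while the $\alpha_i$ tend to distinct positive limits and the $\beta_j$ do likewise.
\end{lemma}

\begin{proof}
Let $\omega^-$ be the specialization obtained by removing $\alpha_1$, and let $\kappa^-=(\kappa_2,\kappa_3,\dots)$. The branching rule can be written as
$$
s_\kappa(\omega)=\alpha_1^{\kappa_1}\sum_\nu\alpha_1^{-|\nu/\kappa^-|}s_\nu(\omega^-),
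$$
where $\nu/\kappa^-$ runs over the horizontal strips with $\nu_1\le\kappa_1$. Keeping only $\nu=\kappa^-$ gives a lower bound. Dropping the condition on $\nu_1$ and using the Pieri rule gives an upper bound:
$$
1\le\frac{s_\kappa(\omega)}{\alpha_1^{\kappa_1}s_{\kappa^-}(\omega^-)}\le H_{\omega^-}(1/\alpha_1).
$$
The right side is finite because $\alpha_1>\alpha_2$. Repeat this for the other $\alpha_i$, and then use the transposed statement for the $\beta_j$. The result is
$$
1\le\frac{s_\kappa(\omega)}{\prod_{i\le N}\alpha_i^{\kappa_i}\prod_{j\le M}\beta_j^{(\kappa'_j-N)_+}\,\gamma^{|\bar\kappa|}s_{\bar\kappa}(\Pl)}\le C(\omega).
$$
Here $C(\omega)$ is the product of the $N+M$ upper bounds, so it has the stated boundedness property. Comparing the estimates for $\kappa$ and $\kappa+\square_c$ proves the lemma.
\end{proof}

\begin{proof}[Proof of Proposition \ref{pr_tight}]
Fix $\varepsilon>0$. Choose $\omega'$ as in Lemma \ref{le_peel} with $\|\omega'-\omega\|<\varepsilon$. We do this so that its numbers $N$ and $M$ do not exceed the numbers of nonzero $\alpha_i$ and $\beta_j$ in $\omega$, and equal them when these are finite. By \eqref{eq_lip}, for large $R$ the distributions $m(\lambda^R;\omega_R)$ and $m(\lambda^R;\omega')$ are at $\ell^1$ distance less than $2\varepsilon$. We estimate the second one.

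Since $N\le N(\lambda)$ and $M\le M(\lambda)$, for large $R$ the $N$ rightmost particles and the $M$ leftmost holes of $\lambda^R$ are those of $\lambda$. So the boxes that can be added in the first $N$ rows or the first $M$ columns have contents in a fixed finite set.

Deleting these rows and columns amounts to removing the $N$ rightmost particles and then filling the $M$ leftmost holes. For large $R$, the result has the same particles as $\nu^R$, where $\nu$ is a fixed diagram whose configuration differs from that of $\lambda$ at finitely many sites. For all remaining contents, Lemma \ref{le_peel} gives
$$
m_c(\lambda^R;\omega')\le C(\omega')\,\gamma'\,m_c(\nu^R;\Pl).
$$

If $\gamma>0$, then $B(\lambda)<\infty$, so $B(\nu)<\infty$. The right side is then tight by Lemma \ref{le_blaschke}.

If $\gamma=0$, take $\omega'=(1-t)\omega^\circ+t\,\Pl$, where $\omega^\circ$ is close to $\omega$, has $\gamma^\circ=0$, and has distinct nonzero parameters as above. Then $C(\omega')$ stays bounded as $t\to0$. For small $t$, the remaining contents thus have total mass at most $C(\omega')t<\varepsilon$.

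Since $\varepsilon$ is arbitrary, both assertions follow.
\end{proof}

\section{The affine Hecke algebra (Proof of Theorems \ref{th_hecke} and \ref{th_unitary})}\label{s_hecke}

\subsection{Spectral measures}

Put $\delta=q-q^{-1}$. In the cases (r) and (u), let $\xi^\pm=q^{\pm2}\xi$ and $a(\xi,\eta)=\delta\eta/(\eta-\xi)$. In case (d), let $\xi^\pm=\xi\pm1$ and $a(\xi,\eta)=1/(\eta-\xi)$. In all cases $a(\xi,\eta)+a(\eta,\xi)=\delta$, and
$$
b(\xi,\eta):=1+\delta a(\xi,\eta)-a(\xi,\eta)^2=\frac{(\eta-\xi^+)(\eta-\xi^-)}{(\eta-\xi)^2}
$$
is real and symmetric.

We call distinct points $\xi,\eta$ \emph{neighbours} if $b(\xi,\eta)=0$, that is, if $\eta=\xi^\pm$. We call them \emph{distant} if $b(\xi,\eta)>0$. In the cases (r) and (d), two points are distant exactly when they lie on different lines or their coordinates differ by more than $1$. In case (u), write $q^2=e^{\pm i\theta}$ with $0<\theta<\pi$. Then two points are distant exactly when their angular distance exceeds $\theta$.

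A probability measure on sequences $(\xi_1,\xi_2,\dots)\in\Xi^{\mathbb N}$ is \emph{admissible} if the following hold for all $i$.
\begin{itemize}
\item[(A1)] Almost surely $\xi_i$ and $\xi_{i+1}$ are neighbours or distant, and $\xi_i\ne\xi_{i+2}$.
\item[(A2)] On the set where $\xi_i$ and $\xi_{i+1}$ are distant, their exchange preserves the measure.
\end{itemize}
We call the exchanges in (A2) \emph{swaps}. Ergodicity refers to the equivalence relation that they generate.

\begin{proposition}\label{pr_spectral}
The spectral measure gives a bijection between finite factor representations and ergodic admissible measures.
\end{proposition}

\begin{proof}
We compute in the algebra of affiliated operators. If $\Phi X=X'\Phi$ with $X,X'$ both self-adjoint or both unitary, then $\Phi f(X)=f(X')\Phi$ for all Borel $f$. Indeed, this holds for resolvents, and multiplication is continuous for convergence in measure. In particular, the $X_i$ generate an abelian von Neumann algebra $L^\infty(P)$, where $P$ is the spectral measure.

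\emph{Admissibility.} Put $Y=\delta X_{i+1}$ in the cases (r) and (u), and $Y=1$ in case (d). The defining relations give
\begin{equation}\label{eq_cross}
T_iX_i=X_{i+1}T_i-Y,\qquad T_iX_{i+1}=X_iT_i+Y .
\end{equation}
Hence $T_i(X_{i+1}-X_i)+(X_{i+1}-X_i)T_i=2Y$. Compress this identity to the kernel of $X_{i+1}-X_i$. Since $Y$ is invertible, this kernel is zero.

So $\Phi_i=T_i-a(X_i,X_{i+1})$ is defined. By \eqref{eq_cross}, moving $\Phi_i$ past a function of $X_1,X_2,\dots$ exchanges its $i$th and $(i+1)$st arguments. Given this, the quadratic relation for $T_i$ is equivalent to
\begin{equation}\label{eq_square}
\Phi_i^2=b(X_i,X_{i+1}).
\end{equation}
The operator $\Phi_i$ is self-adjoint. In case (u) this follows from $T_i^*=T_i-\delta$ and $\bar a=a-\delta$. Therefore $b(X_i,X_{i+1})\ge0$.

Let $u_i$ be the sign of $\Phi_i$. It exchanges the same two arguments, and $u_i^2$ is the indicator that $\xi_i$ and $\xi_{i+1}$ are distant. The identity $\tau(fu_i^2)=\tau(u_ifu_i)$ is (A2).

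Suppose that $\xi_i=\xi_{i+2}$. If $\xi_{i+1}$ is distant from this value, a swap produces two equal consecutive entries, which has probability zero. On each of the events $\xi_{i+1}=\xi_i^\pm$, the operators $T_i$ and $T_{i+1}$ act by the scalars $q$ and $-q^{-1}$ in some order. This contradicts the braid relation, since $q+q^{-1}\ne0$. So (A1) holds.

\emph{The braid relation.} Assume only (A1), the exchange property of the $\Phi_i$, and \eqref{eq_square}. We claim that
\begin{equation}\label{eq_braid}
T_iT_{i+1}T_i-T_{i+1}T_iT_{i+1}=\Phi_i\Phi_{i+1}\Phi_i-\Phi_{i+1}\Phi_i\Phi_{i+1}.
\end{equation}
Take $i=1$ and write $a_{jk}=a(X_j,X_k)$. Expand the left side and move all functions to the left. The terms with $\Phi_1\Phi_2$ and $\Phi_2\Phi_1$ cancel. The coefficients of $\Phi_1$, $\Phi_2$ and $1$ are $E$, $-E$ and $(a_{12}-a_{23})E$, where
$$
E=a_{12}a_{23}-a_{13}(a_{12}+a_{23}-\delta)=0 .
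$$
This proves \eqref{eq_braid}. Each product on its right side equals the corresponding product of $u_i,u_{i+1}$, multiplied by $\prod b(X_j,X_k)^{1/2}$ over the three pairs $j<k$. Both products of the $u$'s are supported on the set where this function is positive. Hence the $u_i$ satisfy the braid relations.

\emph{Uniqueness.} By these relations and $u_i^2\in L^\infty(P)$, the elements $fu_w$ span a weakly dense $*$-subalgebra of $\mathcal M$. Here $f\in L^\infty(P)$, and $u_w$ is the product along a reduced word of a permutation $w$.

The operator $u_w$ is supported on sequences in which $w$ reverses the order of distinct values only. If $w\ne1$, such a sequence is not fixed by $w$. So the support splits into countably many sets, each disjoint from its image under $w$, and the trace property gives $\tau(fu_w)=0$. Thus $P$ determines the trace of every word in $L^\infty(P)$ and the $u_i$, and hence determines the representation. The indicator of an invariant set is central, so $P$ is ergodic.

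\emph{Existence.} Let $P$ be admissible and ergodic. The swaps generate a countable ergodic equivalence relation preserving $P$. Its von Neumann algebra \cite{FM} is a finite factor, generated by $L^\infty(P)$ and the partial isometries $u_i$ implementing the swaps. These satisfy the braid relations, since both sides implement the same partial bijection. Let $X_i$ be the coordinates, and put
$$
T_i=a(X_i,X_{i+1})+b(X_i,X_{i+1})^{1/2}u_i .
$$
Then \eqref{eq_cross}, \eqref{eq_square} and \eqref{eq_braid} hold. Together with the evident commutations, they give all the defining relations. The operators $T_i$ are self-adjoint or unitary as required.
\end{proof}

\subsection{Strings}

A \emph{string} of a sequence is a connected component of its set of values, where neighbours are regarded as adjacent.

\begin{lemma}\label{le_strings}
For an admissible measure, the following hold almost surely.
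\begin{enumerate}
\item Between two occurrences of a value $\xi$, both $\xi^+$ and $\xi^-$ occur.
\item Values from different strings are distant.
\item Each string is visited infinitely often. It is either infinite or a closed cycle of the map $\xi\mapsto\xi^+$.
\end{enumerate}
\end{lemma}

\begin{proof}
Almost surely, all sequences equivalent to the given one satisfy (A1).

Suppose that part 1 fails, and choose a violating pair of positions as close together as possible. Say that $\xi^+$ is missing between them. By minimality, $\xi$ does not occur between them, and $\xi^-$ occurs there at most once. By (A1), any other entry between them can be swapped with $\xi$ once it is adjacent to it. Moving the two copies of $\xi$ towards each other produces $(\xi,\xi)$ or $(\xi,\xi^-,\xi)$, contrary to (A1).

Consecutive entries from different strings are distant by (A1). So an initial segment can be rearranged in any way that preserves the order within each string. Any two entries from different strings can thus be made consecutive, which proves part 2.

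Cover $\Xi$ by countably many sets $J$, none containing two distant points. Let $E_k$ be the event that $\xi_k\in J$ and that no later entry lies in its string. By part 2, these events are disjoint. The $k$th swap is defined on $E_k$ and maps it into $E_{k+1}$. So the numbers $P(E_k)$ are nondecreasing and summable, and hence zero.

Finally, a finite string that is not a cycle contains a value $\xi$ such that $\xi^+$ never occurs. By part 1, $\xi$ occurs once, $\xi^-$ at most twice, and so on. Such a string would be visited finitely often.
\end{proof}

Given a string, place a site between $\xi$ and $\xi^+$ whenever at least one of them belongs to it. Put a particle there if the first of the two values to occur is $\xi^+$, and a hole otherwise. By part 1 of the lemma, the occurrences of $\xi$ and $\xi^+$ alternate. So the entries from the string describe a legal sequence of jumps starting from this configuration. Swaps change neither the strings nor their configurations.

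\subsection{The classification}

\begin{proof}[Proof of Theorem \ref{th_hecke}]
Let $P$ be admissible and ergodic. By Lemma \ref{le_strings}, each string is unbounded, and two strings on one line cannot be unbounded in the same direction. So there are at most four strings. They and their configurations are invariant Borel functions of the sequence, and are therefore deterministic. Extend each configuration to a whole coset in any way. After shifts, we obtain diagrams $\mu^1,\dots,\mu^k$. Then $P$ is a measure on paths in the product of the graphs $\Y(\mu^j)$, where each step changes one coordinate.

Two finite paths with the same endpoint are linear extensions of the same poset of boxes. They are therefore connected by exchanges of consecutive incomparable boxes. On paths of positive probability, these exchanges are exactly the swaps. Thus $P$ is central, and it is extreme by Proposition \ref{pr_ergodic}.

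Let $(\Lambda^1,\dots,\Lambda^k)$ be the $n$th vertex of a typical path, and let $n_j=|\Lambda^j/\mu^j|$. All $n_j$ tend to infinity. For a fixed vertex $(\lambda^1,\dots,\lambda^k)$, put $l_j=|\lambda^j/\mu^j|$ and $l=\sum l_j$. The ratio in \eqref{eq_ergodic} equals
$$
\frac{(n-l)!}{n!}\prod_j\frac{n_j!}{(n_j-l_j)!}\cdot\frac{f^{\Lambda^j/\lambda^j}}{f^{\Lambda^j/\mu^j}} .
$$
Passing to a subsequence, we obtain
$$
\varphi(\lambda^1,\dots,\lambda^k)=\prod_jp_j^{\,l_j}\varphi_j(\lambda^j),
$$
where $\sum p_j=1$, $\varphi_j(\mu^j)=1$, and $\sum_c\varphi_j(\lambda+\square_c)\le\varphi_j(\lambda)$ by Fatou's lemma. Every $p_j$ is positive, because every string is visited. Since $\varphi$ is harmonic, all these inequalities are equalities. Each $\varphi_j$ is extreme, since a decomposition of it would decompose $\varphi$. By Theorem \ref{th_main} and Lemma \ref{le_strings}(2), $P$ is a shuffle of blocks as stated.

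Conversely, take such a shuffle. Between two jumps across $c$ there are jumps across both $c-1$ and $c+1$, and different ranges are distant. So (A1) holds. The shuffle is central on the product graph, which gives (A2). Almost all of its extreme components visit every string infinitely often, so they have the product form just found. The law of large numbers forces their weights to be $p_j$. Extremality of each block forces their factors to be $\varphi_j$. So the shuffle is ergodic.

The ranges, the weights and the blocks can be recovered from the shuffle. Proposition \ref{pr_spectral} now gives the bijection.

It remains to justify the parameters of blocks listed in Section \ref{ss_hecke}. A block determines its range and the configuration at the adjacent sites, and it determines $\omega$ by \eqref{eq_shape}. Conversely, suppose that $\mu'$ has the same configuration as $\mu$ at these sites. Then the same random sequence of jumps defines a central measure of type $\omega$ on $\Y(\mu')$. By Corollary \ref{co_unique}, these data determine the block. The three kinds are those allowed by Proposition \ref{pr_typical}.
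\end{proof}

\begin{proof}[Proof of Theorem \ref{th_unitary}]
Let $P$ be admissible and ergodic. By Lemma \ref{le_strings}(3), each string comes within $\theta/2$ of every point of the circle. So there is only one string. The values that can be moved to the first position by swaps are pairwise distant. They form a nonempty finite invariant set, which is deterministic. Hence the string lies in a fixed orbit of $\xi\mapsto q^2\xi$, and the string and its configuration are deterministic.

Suppose first that $q$ is not a root of unity. As above, $P$ comes from a measure $P^\omega$ on some $\Y(\mu)$. If $\alpha_1=1$ or $\beta_1=1$, then by Proposition \ref{pr_typical} the path is deterministic and the representation is one-dimensional. Otherwise, the added boxes include two infinite rows, two infinite columns, or one of each. In each case they include incomparable pairs with every sufficiently large difference $d$ of contents. Two incomparable boxes are consecutive in some path of positive probability. So $q^{2d}$ is distant from $1$ for all large $d$, which is impossible.

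Now let $q^2$ have order $\ell\ge3$. The string is a regular $\ell$-gon. Its configuration has $N$ particles on a cycle of $\ell$ sites, with $1\le N\le\ell-1$.

Two finite sequences of jumps of the same length with the same final configuration contain each value equally often. The relative order of the occurrences of neighbouring values is fixed by the initial configuration. So the two sequences are connected by exchanges of consecutive entries that are not neighbours. By (A1) and (A2), they have the same probability. Thus the probabilities of paths of length $n$ form a vector $\varphi_n$ on the configurations reachable in $n$ steps, and $\varphi_n=A\varphi_{n+1}$, where $A$ is the matrix of single jumps. This matrix is irreducible. By the Perron--Frobenius theorem, there is exactly one normalized nonnegative solution, and it gives positive probability to every finite path.

If $N=1$ or $N=\ell-1$, the representation is one-dimensional. Otherwise, for every $2\le d\le\ell-2$, some path has consecutive entries with ratio $q^{2d}$. So the measure satisfies (A1) exactly when all these $q^{2d}$ are distant from $1$, that is, when $\theta=2\pi/\ell$. In that case it is admissible, and it is ergodic by uniqueness. The sites are then the sides of the polygon, and Proposition \ref{pr_spectral} completes the proof.
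\end{proof}

\end{document}
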